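\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\usepackage{mathtools}

\title{Eventual Nonnegativity of Commuting Matrices Is PL-Complete}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Eventual Nonnegativity of Commuting Matrices Is PL-Complete}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Problems, reductions and completeness}
\keywords{Eventual nonnegativity, commuting matrices, probabilistic logspace}

\nolinenumbers
\hideLIPIcs

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\GapL}{\mathsf{GapL}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\bn}{\mathbf{n}}

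\begin{document}

\maketitle

\begin{abstract}
Given commuting rational matrices $A_1,\ldots,A_m$, is the product
$A_1^{n_1}\cdots A_m^{n_m}$ entrywise nonnegative once all the exponents are
large? D'Costa recently gave a polynomial-time algorithm for one matrix and
asked whether the problem is decidable for several. We prove that it is
complete for probabilistic logspace, $\PL\subseteq\NC^2$. The upper bound
holds with $m$ and the dimension part of the input, and the lower bound holds
already for $m=1$.

We reduce a family to $m$ pairs of matrices and prove, by a two-variable
Perron--Frobenius argument, that the sign of each entry is governed by one
lexicographically dominant term. To find that term in $\PL$, we show that
the eigenvalues of an integer matrix can be approximated to exponential
accuracy by quotients of $\GapL$ functions. Eventual positivity of a commuting
family, and the existence of a nonnegative power of one matrix, are
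$\PL$-complete as well. Without commutativity, the corresponding
nonnegativity problem is undecidable.
\end{abstract}

\section{Introduction}\label{sec:intro}

Commuting real $d\times d$ matrices $A_1,\ldots,A_m$ form an
\emph{eventually nonnegative family} if there is an $N$ such that
\[
 A^{\bn}:=A_1^{n_1}\cdots A_m^{n_m}\geq0
 \qquad\text{whenever }n_1,\ldots,n_m\geq N.
\]
Matrix inequalities are read entrywise, and the family is \emph{eventually
positive} if the same holds with $>$. For $m=1$ these are the classical
notions of an eventually nonnegative and an eventually positive matrix. This
paper determines the complexity of recognising such families.

\subsection{From one matrix to a commuting family}
For a single rational matrix, eventual nonnegativity was shown decidable by
D'Costa, Ouaknine, and Worrell~\cite{dow}, and then placed in $\mathsf P$ by
D'Costa~\cite{dcosta}. The first open question in~\cite{dcosta} is whether it
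is decidable for commuting families.

One might expect that question to be hard. An entry of $A^{\bn}$ is an
exponential polynomial in $m$ variables, and already in one variable the
eventual sign of such a function is the subject of the open Ultimate Positivity
Problem. Moreover, the existence of even one nonnegative product of commuting
matrices is known to be decidable only under Schanuel's conjecture~\cite{dow}.
The problem nonetheless has low complexity. Write $\PL$ for probabilistic
logspace with unbounded error.

\begin{theorem}\label{thm:main}
Eventual nonnegativity of commuting families of rational matrices is
$\PL$-complete under logspace many-one reductions. Membership in $\PL$ holds
with $m$ and $d$ part of the input. Hardness holds for a single triangular
matrix with entries in $\{-1,0,1\}$.
\end{theorem}

Since $\PL\subseteq\NC^2$~\cite{bcp}, the problem can be solved
deterministically in polynomial time, in space $O(\log^2n)$, and by uniform
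circuits of polynomial size and depth $O(\log^2n)$, where $n$ is the input
length. For one matrix, the theorem lowers the bound of~\cite{dcosta} from
$\mathsf P$ to $\PL$ and shows that the new bound is optimal. For several
matrices, it answers the decidability question.

\subsection{Why the previous procedure does not suffice}
The algorithm of~\cite{dcosta} factors the characteristic polynomial over
$\Q$, a task not known to be in $\NC$, and then computes with isolated roots.
Replacing these steps by parallel root finding would still leave a gap. A
$\PL$ computation can compare two determinants, but it is not known to be able
to read the bits of one. So we cannot write down an approximate eigenvalue and
pass it to the next stage.

For families the obstacle is structural. The one-matrix criterion can be
applied to each product $A^{\bn}$, that is, along each ray of exponents, and
this does not settle the question. There is an eventually positive pair in
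which no positive power of $A_1$ is nonnegative. There is also a pair that is
not eventually nonnegative although $A_1^aA_2^b$ is an eventually positive
matrix for all $a,b\geq1$. Both appear in Appendix~\ref{app:examples}. What
matters is the behaviour when one exponent is far larger than the others.

\subsection{Three ideas}
The upper bound has three ingredients.
\begin{enumerate}
\item \emph{One progression per generator suffices.}
Put $\Pi=A_1\cdots A_m$ and fix a modulus $D$. Suppose that for each $t$ there
is an $l$ with $A_t^{Dk+1}\Pi^{Dl}\geq0$ for all large $k$. Products of these
matrices reach every $A^{\bn}$ with large exponents. We therefore need only
study $m$ pairs $(A_t,\Pi)$, in the regime $k\gg l\gg1$.

\item \emph{Rigidity in two variables.}
In this regime the terms of an entry are ordered lexicographically: first by
growth in $k$, then by growth in $l$. In a yes-instance, the leading
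coefficients of the entries of a column form eigenvectors of a nonnegative
matrix, and one of these eigenvectors is strictly positive. The
Perron--Frobenius theorem then forbids oscillation among the leading terms.
The resulting criterion never compares eigenvalues of different matrices, and
so needs no transcendence theory.

\item \emph{Eigenvalues are close to quotients of $\GapL$ functions.}
We keep each approximation as an unevaluated quotient of two path counts.
A rational approximation of the sign function, applied to a multiple of
$M\otimes I-I\otimes M$, ranks the eigenvalues of $M$ along a line.
Interpolating on the ranks extracts them individually. The whole criterion
then collapses to the sign of one $\GapL$ function.
\end{enumerate}

The method also classifies three neighbouring problems
(Corollary~\ref{cor:variants}). Proposition~\ref{prop:undecidable} shows that
commutativity cannot be dropped from Theorem~\ref{thm:main}.

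\subsection{Related work}
Eventually nonnegative matrices go back to Friedland~\cite{friedland}, and
eventually positive ones were characterised spectrally by
Noutsos~\cite{noutsos}. The decision problem was raised by Akshay,
Chakraborty, and Pal~\cite{acp}. Our closest source is~\cite{dcosta}, from
which we take the offset-$1$ progression, the grouping of eigenvalues into
torsion classes, and the Galois argument bounding the degree of a grouped
coefficient. The use of additive closure of the nonnegative exponents is due
to Hogben and Wilson~\cite{hw}. In~\cite{dow,dcosta} oscillation is excluded by
Berstel's theorem~\cite{berstel}, and Lemma~\ref{lem:rigidity} below is a
two-variable counterpart of that step. Perron--Frobenius theory for commuting
matrices that are themselves nonnegative is developed in~\cite{kss}.

The description of $\PL$ by $\GapL$ functions is due to Allender and
Ogihara~\cite{ao}. Hoang and Thierauf~\cite{ht} proved that matrix stability is
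$\PL$-complete. Rational approximation of the sign function originates with
Newman~\cite{newman}. It was brought to counting classes by Beigel, Reingold,
and Spielman~\cite{brs}, and it underlies Ogihara's collapse of the $\PL$
hierarchy~\cite{ogihara}; see also~\cite{bf}. Lemma~\ref{lem:closure} is that
technique stated for complex-valued functions. Meiburg~\cite{meiburg} also
evaluates rational sign approximations at algebraic numbers, in work on the
counting hierarchy.

Separating eigenvalues with the matrix sign function is a standard numerical
method~\cite{roberts}, and Andrews and Wigderson~\cite{aw} compute symmetric
functions of polynomial roots in constant depth. Binary approximations to the
roots can be found in $\NC$~\cite{neff}, and in $\mathsf{TC}^0$ for constant
degree~\cite{jerabek}. Theorem~\ref{thm:eigen} gives up the binary output in
exchange for a representation that can be used inside $\PL$.

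\subsection{Comment on the use of AI}
The results and text of this paper were produced by an AI model. The proofs
have not been machine-checked.

\section{One progression per generator suffices}\label{sec:progression}

\begin{lemma}[Progression lemma]\label{lem:progression}
Let $A_1,\ldots,A_m$ be commuting real matrices with product $\Pi$, and let
$D\geq1$. Suppose that for each $t$ there is an integer $l_t\geq0$ such that
$A_t^{Dk+1}\Pi^{Dl_t}\geq0$ for all large $k$. Then the family is eventually
nonnegative. If these inequalities are strict, it is eventually positive.
\end{lemma}

\begin{proof}
Let the hypothesis hold for all $t$ and all $k\geq K$. Given $\bn$, choose
$c_t\in\{1,\ldots,D\}$ with $c_t\equiv n_t\pmod D$, and put
$a=D\sum_tc_tl_t$. This number is bounded independently of $\bn$. So if all
$n_t$ are large, then $n_t=a+Dk_t+c_t$ with integers $k_t\geq c_tK$, and
\[
 A^{\bn}=\prod_{t=1}^m A_t^{Dk_t+c_t}\,\Pi^{Dc_tl_t}.
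\]
Split $k_t$ into $c_t$ summands, each at least $K$. This writes the $t$th
factor as a product of $c_t$ matrices from the hypothesis. Nonnegativity and
positivity are both preserved by products.
\end{proof}

\section{Conventions and three general lemmas}\label{sec:prelim}

Rational numbers are given by binary numerators and denominators. We write
$e_i$ for a standard basis vector and $[\Psi]\in\{0,1\}$ for the truth value
of a statement $\Psi$. The symbol $\poly$ denotes a polynomial in the length of
the argument of the function under discussion.

A function is in $\GapL$ if it is the number of accepting paths minus the
number of rejecting paths of a nondeterministic logspace machine running in
polynomial time. We use the following known facts.
\begin{enumerate}
\item[(G1)] $\GapL$ contains the logspace-computable integer functions. It is
closed under logspace substitution and under sums and products of polynomially
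many values, and its values are bounded by $2^{\poly}$~\cite{ao}.
\item[(G2)] A language is in $\PL$ if and only if it equals $\{x:f(x)>0\}$ for
some $f\in\GapL$~\cite{ao}.
\item[(G3)] A product of polynomially many matrices of polynomial dimension
with entries in $\GapL$ has entries in $\GapL$; see~\cite{aam}. (Guess the
intermediate indices one at a time, run the machine for each entry, and
multiply the signs.)
\item[(G4)] The determinant of a matrix $M$ is an entry of a
logspace-constructible product of polynomially many matrices whose entries are
$0$, $\pm1$, or $\pm M_{ij}$. This is an identity over any commutative
ring~\cite{mv}.
\end{enumerate}

\begin{definition}\label{def:approx}
Let $\Omega$ be a set of strings. A function $\alpha\colon\Omega\to\C$ is
\emph{approximable} if there are $f_1,f_2,g\in\GapL$ such that, for all
$x\in\Omega$ and $p\geq0$, we have $g(x,1^p)\neq0$ and
\[
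 \left|\alpha(x)-\frac{f_1(x,1^p)+\iu f_2(x,1^p)}{g(x,1^p)}\right|\leq2^{-p}.
\]
It is \emph{separated} if its nonzero values have modulus at least
$2^{-\poly}$. A predicate $\Psi$ is \emph{testable} if $[\Psi]$ is
approximable. We write $\alpha^\dagger$ for $1/\alpha$ when $\alpha\neq0$, and
for $0$ otherwise.
\end{definition}

Indices count as part of the argument. Thus a matrix is approximable if its
$(i,j)$ entry is an approximable function of $(x,i,j)$. All index ranges below
are polynomially bounded and computable in logspace.

The first lemma is a Liouville bound, and is our source of separation.

\begin{lemma}[Separation]\label{lem:separation}
Let $\alpha\neq0$ be an algebraic number with at most $e$ conjugates, all of
modulus at most $H$, where $H\geq1$. If $\Delta\alpha$ is an algebraic integer
for some nonzero integer $\Delta$, then $|\alpha|\geq(|\Delta|H)^{-e}$.
\end{lemma}

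\begin{proof}
The norm of $\Delta\alpha$ is a nonzero integer, and its modulus is at most
$|\alpha|(|\Delta|H)^e$.
\end{proof}

Consider a $d\times d$ integer matrix with $d\leq\poly$ and entries bounded by
$2^{\poly}$. Its eigenvalues are algebraic integers of degree at most $d$,
bounded by $2^{\poly}$, and closed under conjugation. Taking $e=d^4$ and
$\Delta=1$ gives:
\begin{equation}\label{eq:four}
\parbox{0.86\linewidth}{an integer polynomial of degree at most $\poly$, with
coefficients bounded by $2^{\poly}$, takes separated values at any four
eigenvalues.}
\end{equation}

The second lemma is Newman's approximation, in a sector. It and the third
lemma are proved in Appendix~\ref{app:proofs}.

\begin{lemma}[Sign approximation]\label{lem:newman}
For integers $b,c\geq1$ and $p\geq0$, put
\[
 P(z)=\prod_{j=0}^{b}(z+2^j)^{4c(p+2)},
 \qquad
 S_{b,c,p}(z)=\frac{P(z)-P(-z)}{P(z)+P(-z)}.
\]
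If $1\leq|z|\leq2^b$ and $|\re z|\geq|z|/c$, then
\[
 |P(z)+P(-z)|\geq\tfrac12
 \qquad\text{and}\qquad
 |S_{b,c,p}(z)-\sgn\re z|\leq2^{-p}.
\]
Both inequalities also hold at $z=0$, where $\sgn0=0$.
\end{lemma}

\begin{lemma}[Closure properties]\label{lem:closure}
\begin{enumerate}
\item Approximable functions are bounded by $2^{\poly}$. If $\beta(x,1^p)$ is
approximable and always within $2^{-p}$ of $\alpha(x)$, then $\alpha$ is
approximable.
\item Approximability is preserved by complex conjugation, by sums and
products of polynomially many scalars or matrices, and by determinants.
\item Let $\alpha$ be approximable and separated. Then $\alpha^\dagger$ is
approximable and ``$\alpha=0$'' is testable. If $\alpha$ is real, then
``$\alpha>0$'' is testable.
\item Testability is preserved by Boolean operations and by quantification
over a polynomial range of indices.
\item A language is in $\PL$ if and only if membership in it is testable on
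the set of all strings.
\end{enumerate}
\end{lemma}

These operations will be nested only a constant number of times.

\section{Torsion classes and the grouped expansion}\label{sec:expansion}

Let $X$ be a real $d\times d$ matrix. As in~\cite{dcosta}, two nonzero
eigenvalues of $X$ lie in the same \emph{torsion class}, written
$\lambda\sim\gamma$, if their quotient is a root of unity. The members of a
class $\Lambda$ have a common modulus, which we denote by $|\Lambda|$. Call
$\Lambda$ \emph{real} if it is closed under complex conjugation. This is
equivalent to $\lambda\sim\overline\lambda$ for one, and hence every,
$\lambda\in\Lambda$.

An even integer $D\geq2$ is \emph{admissible} for $X$ if $\lambda\sim\gamma$
implies $\lambda^{D/2}=\gamma^{D/2}$. Admissible moduli exist, and their
positive multiples are admissible. Given one, set $\mu_\Lambda=\lambda^D$ for
$\lambda\in\Lambda$.

\begin{lemma}[Class roots]\label{lem:roots}
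If $\mu_\Lambda/\mu_{\Lambda'}$ is a root of unity, then $\Lambda=\Lambda'$.
Moreover, $\mu_\Lambda>0$ if and only if $\Lambda$ is real.
\end{lemma}

\begin{proof}
If $(\lambda/\gamma)^D$ is a root of unity, so is $\lambda/\gamma$. If
$\lambda\sim\overline\lambda$, then $\lambda^{D/2}$ is real and nonzero, so
its square is positive. If $\lambda^D>0$, then
$(\lambda/\overline\lambda)^D=1$.
\end{proof}

Let $E_\lambda$ be the spectral projector of $X$ onto the generalised
$\lambda$-eigenspace. For $0\leq r<d$ define
\begin{equation}\label{eq:U}
 U^X_{\Lambda,r}=\sum_{\lambda\in\Lambda}\lambda^{-r}(X-\lambda I)^rE_\lambda .
\end{equation}
For $n\geq d$ we have
$X^n=\sum_{\lambda\neq0}\sum_{r<d}\binom nr\lambda^{n-r}(X-\lambda I)^rE_\lambda$.
Hence $X^{Dk}=\sum_{\Lambda,r}\binom{Dk}{r}\mu_\Lambda^kU^X_{\Lambda,r}$ for
$k\geq d$.

Now let $(X,Y,Z)$ be a triple of real $d\times d$ matrices with $XY=YX$, and
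let $D$ be admissible for $X$ and $Y$. We write $\Gamma$ for a torsion class of
$Y$ and $\nu_\Gamma$ for the common $D$th power of its members. A \emph{term}
is a tuple $\tau=(\Lambda,r,\Gamma,s)$ with $0\leq r,s<d$. Its \emph{grouped
coefficients} are the entries $g_\tau^{ij}$ of
\[
 G_\tau=U^X_{\Lambda,r}\,U^Y_{\Gamma,s}\,Z .
\]
Multiplying the two expansions gives, for $k,l\geq d$,
\begin{equation}\label{eq:expansion}
 F(k,l):=X^{Dk}Y^{Dl}Z
 =\sum_{\tau}\binom{Dk}{r}\binom{Dl}{s}\mu_\Lambda^k\,\nu_\Gamma^l\,G_\tau .
\end{equation}

The \emph{weight} of $\tau$ is $(|\Lambda|,r,|\Gamma|,s)$, and weights are
compared lexicographically. A term is \emph{active} at $(i,j)$ if
$g_\tau^{ij}\neq0$. It is \emph{dominant} at $(i,j)$ if it is active there and
no active term has larger weight.

\begin{definition}\label{def:pass}
The triple $(X,Y,Z)$ \emph{passes} if, for every $(i,j)$ and every term
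$\tau=(\Lambda,r,\Gamma,s)$ dominant at $(i,j)$, the classes $\Lambda$ and
$\Gamma$ are real and $g_\tau^{ij}>0$.
\end{definition}

This condition does not involve $D$. By Lemma~\ref{lem:roots}, two real
classes of one matrix that have the same modulus coincide. So a triple that
passes has at most one dominant term at each entry.

\section{A structural criterion}\label{sec:criterion}

An \emph{exponential polynomial} is a finite sum
\[
 f(k,l)=\sum c_f(\mu,r,\nu,s)\,k^r\mu^k\,l^s\nu^l
 \qquad(\mu,\nu\in\C\setminus\{0\},\ r,s\in\N).
\]
Its coefficients are determined by its values on any quadrant $k,l\geq N$, by
the standard one-variable statement applied in each variable. Give the
monomial $k^r\mu^kl^s\nu^l$ the weight $(|\mu|,r,|\nu|,s)$. Let $w(f)$ be the
largest weight of a monomial with nonzero coefficient, with $w(0)=-\infty$,
and call the monomials attaining it \emph{leading}.

Lowering $r$ or $s$ lowers the weight, and this has two consequences. First,
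the shift $f(k+u,l+v)$ has the same leading monomials as $f$, with
coefficients multiplied by $\mu^u\nu^v$. Second, by~\eqref{eq:expansion} and
Lemma~\ref{lem:roots}, the leading monomials of $F_{ij}$ correspond
bijectively to the terms dominant at $(i,j)$. Their coefficients are
$D^{r+s}g_\tau^{ij}/(r!\,s!)$.

Suppose $w(f)=(\rho,r,\sigma,s)$. For $|\mu|=\rho$, put
$h_\mu(l)=\sum_{\nu',s'}c_f(\mu,r,\nu',s')\,l^{s'}(\nu')^l$. Discarding
monomials of smaller growth gives
\begin{align}
 \frac{f(k,l)}{k^r\rho^k}
 &=\sum_{|\mu|=\rho}h_\mu(l)\,(\mu/\rho)^k+o(1)
 &&(k\to\infty,\ l\text{ fixed}),\label{eq:inner}\\
 \frac{h_\mu(l)}{l^s\sigma^l}
 &=\sum_{|\nu|=\sigma}c_f(\mu,r,\nu,s)\,(\nu/\sigma)^l+o(1)
 &&(l\to\infty).\label{eq:outer}
\end{align}

\begin{lemma}[Nonnegative exponential polynomials]\label{lem:average}
If $f\neq0$ is nonnegative on a quadrant and $w(f)=(\rho,r,\sigma,s)$, then
$c_f(\rho,r,\sigma,s)>0$. Consequently, if $f_1,\ldots,f_d$ are nonnegative on
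a quadrant and $a_1,\ldots,a_d\geq0$, then $w(f_h)\leq w(\sum_ja_jf_j)$
whenever $a_h>0$.
\end{lemma}

\begin{proof}
Write $\mathcal M_k$ for the limit of the Ces\`aro averages in $k$. For
$|\zeta|=1$, the mean $\mathcal M_k\zeta^k$ is $1$ if $\zeta=1$ and $0$
otherwise. So~\eqref{eq:inner} and~\eqref{eq:outer} give, for all $\mu,\nu$
with $|\mu|=\rho$ and $|\nu|=\sigma$,
\[
 c_f(\mu,r,\nu,s)=\mathcal M_l\,\mathcal M_k\,
 \frac{f(k,l)}{k^r\mu^k\,l^s\nu^l}.
\]
Since $f\geq0$ on a quadrant, the triangle inequality gives
$|c_f(\mu,r,\nu,s)|\leq c_f(\rho,r,\sigma,s)$. The left side is nonzero for
some $\mu,\nu$, which proves the first claim.

For the second claim, let $(\rho,r,\sigma,s)$ be the largest weight of a
nonzero summand $a_jf_j$, if there is one. In each summand the coefficient of
$k^r\rho^kl^s\sigma^l$ is nonnegative, and in one it is positive. So this
monomial survives in the sum.
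\end{proof}

We need two facts from Perron--Frobenius theory~\cite[Chapter~8]{hj}. If a
nonnegative matrix has a strictly positive eigenvector, the corresponding
eigenvalue is its spectral radius. If a nonnegative matrix has spectral radius
$\varrho>0$, each eigenvalue of modulus $\varrho$ is $\varrho$ times a root of
unity. (For a reducible matrix, apply the second fact to the irreducible
diagonal blocks.)

\begin{lemma}[Rigidity]\label{lem:rigidity}
Let $f=(f_1,\ldots,f_d)^\top$ be a vector of exponential polynomials that is
nonnegative for $k,l\geq N$. Suppose that for all $u,v\geq N$ there is a matrix
$M\geq0$, depending on $u$ and $v$, such that
\[
 f(k+u,l+v)=Mf(k,l)\qquad(k,l\geq N).
\]
If $k^r\mu^kl^s\nu^l$ is a leading monomial of some $f_i$, then $\mu/|\mu|$ and
$\nu/|\nu|$ are roots of unity.
\end{lemma}

\begin{proof}
Put $\rho=|\mu|$, $\sigma=|\nu|$, and $J=\{h:w(f_h)=w(f_i)\}$. Define vectors
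indexed by $J$ by
\[
 y_h=c_{f_h}(\mu,r,\nu,s),\qquad y^+_h=c_{f_h}(\rho,r,\sigma,s).
\]
Then $y\neq0$ because $y_i\neq0$, and $y^+>0$ by Lemma~\ref{lem:average}.

Fix $u,v\geq N$ and the corresponding $M$. For $h\in J$, the function
$\sum_jM_{hj}f_j$ is a shift of $f_h$, so it has weight $w(f_i)$. By
Lemma~\ref{lem:average}, every $j$ with $M_{hj}>0$ has $w(f_j)\leq w(f_i)$.
Among these $j$, only those in $J$ contribute to monomials of weight $w(f_i)$.
Let $M_J$ be the principal submatrix of $M$ on $J$. Comparing coefficients of
the two monomials gives
\[
 M_J\,y=\mu^u\nu^v\,y,\qquad M_J\,y^+=\rho^u\sigma^v\,y^+ .
\]
The second equation shows that $M_J$ has spectral radius $\rho^u\sigma^v$. The
first then shows that $(\mu/\rho)^u(\nu/\sigma)^v$ is a root of unity. This
holds for all $u,v\geq N$, and we conclude by comparing $(u,v)$ with $(u+1,v)$
and with $(u,v+1)$.
\end{proof}

\begin{proposition}[Criterion for a triple]\label{prop:triple}
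Let $X,Y,Z,D,F$ be as in~\eqref{eq:expansion}.
\begin{enumerate}
\item Suppose $(X,Y,Z)$ passes. Then for every large $l$ there is a $K$ such
that, for all $k\geq K$, the entry $F_{ij}(k,l)$ is positive if some term is
active at $(i,j)$, and zero otherwise.
\item Suppose $X^{Dk}Y^{Dl}\geq0$ and $F(k,l)\geq0$ on a quadrant. Then
$(X,Y,Z)$ passes.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) An entry with no active term vanishes by~\eqref{eq:expansion}. Any other
entry $f=F_{ij}$ is real and has exactly one leading monomial,
$k^r\rho^kl^s\sigma^l$, with $\rho,\sigma>0$ and a coefficient $c>0$.
By~\eqref{eq:outer}, the quotient $h_\mu(l)/(l^s\sigma^l)$ tends to $c$ for
$\mu=\rho$ and to $0$ for the finitely many other relevant $\mu$. So for every
large $l$, the sum in~\eqref{eq:inner} is within $\frac c2l^s\sigma^l$ of
$c\,l^s\sigma^l$, uniformly in $k$. For such an $l$ we get $f(k,l)>0$ for all
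large $k$. There are finitely many entries, so the thresholds can be chosen
in common.

(2) Since $X$ and $Y$ commute, $F(k+u,l+v)=X^{Du}Y^{Dv}F(k,l)$. Thus
Lemma~\ref{lem:rigidity} applies to each column of $F$. Consider an entry with
an active term. By Lemma~\ref{lem:average}, it has a dominant term
$\tau=(\Lambda,r,\Gamma,s)$ with $\mu_\Lambda>0$, $\nu_\Gamma>0$, and
$g_\tau^{ij}>0$. Its classes are real by Lemma~\ref{lem:roots}. If
$(\Lambda',r,\Gamma',s)$ is also dominant, then
$\mu_{\Lambda'}/\mu_\Lambda$ and $\nu_{\Gamma'}/\nu_\Gamma$ are roots of unity
by Lemma~\ref{lem:rigidity}. So $\Lambda'=\Lambda$ and $\Gamma'=\Gamma$, and
$\tau$ is the only dominant term.
\end{proof}

\begin{theorem}[Exact criterion]\label{thm:criterion}
Commuting real matrices $A_1,\ldots,A_m$ with product $\Pi$ form an eventually
nonnegative family if and only if $(A_t,\Pi,A_t)$ passes for every $t$. The
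family is eventually positive if and only if, in addition, each of these
triples has an active term at every entry.
\end{theorem}

\begin{proof}
Choose $D$ admissible for $\Pi$ and for all $A_t$. For the $t$th triple,
$F(k,l)=A_t^{Dk+1}\Pi^{Dl}$. If the family is eventually nonnegative, then this
matrix and $A_t^{Dk}\Pi^{Dl}$ are nonnegative for all large $l$ and all $k$.
So the triple passes by Proposition~\ref{prop:triple}(2). If the family is
eventually positive, no entry of $F$ vanishes on a quadrant, so every entry
has an active term. Both converses follow from
Proposition~\ref{prop:triple}(1) and Lemma~\ref{lem:progression}.
\end{proof}

\section{Computing the grouped coefficients}\label{sec:grouped}

We now show that each ingredient of Definition~\ref{def:pass} is approximable
or testable. The main step is to gain access to individual eigenvalues.

\subsection{Eigenvalues as quotients of GapL functions}
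Order $\C$ lexicographically by real part and then imaginary part, and write
$\prec$ for the strict order.

\begin{theorem}[Approximating the spectrum]\label{thm:eigen}
Let $M=M(x)$ be an integer matrix of polynomial dimension $d=d(x)$ with entries
in $\GapL$. List its eigenvalues with multiplicity as
$\lambda_1\preceq\cdots\preceq\lambda_d$. Then $(x,h)\mapsto\lambda_h$ is
approximable.
\end{theorem}

\begin{proof}
By~\eqref{eq:four} there is a polynomial $b=b(|x|)$ such that every nonzero
difference $z=\lambda_h-\lambda_{h'}$ satisfies $2^{-b}\leq|z|\leq2^b$.

\emph{Step 1: most directions are good.}
Put $T=d^2$. Call $a\in\{1,\ldots,T\}$ \emph{good} if
$|\re((1+\iu a)z)|\geq|z|/(6T)$ for every difference $z$. Write a nonzero
difference as $z=u+\iu v$, so that $\re((1+\iu a)z)=u-av$.

If $|u|\geq2T|v|$, then $|u-av|\geq|u|/2\geq|z|/3$ for every $a$. Otherwise
$|z|\leq3T|v|$. The numbers $u-av$ are spaced $|v|$ apart, so all but at most
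one of them have modulus at least $|v|/2\geq|z|/(6T)$. Each pair $\pm z$ thus
excludes at most one $a$. Hence at most $d(d-1)/2<T/2$ values of $a$ are not
good.

In Steps 2 and 3 we treat $a$ as part of the argument and restrict the domain
to good $a$. Put $\omega=2^b(1+\iu a)$. Every nonzero difference $z$ satisfies
\[
 1\leq|\omega z|\leq2^{2b+1+T},\qquad
 |\re(\omega z)|\geq|\omega z|/(12T^2).
\]
For a precision $q$, let $S=S_{2b+1+T,\,12T^2,\,q}$, and let $P$ be the
corresponding polynomial. Lemma~\ref{lem:newman} applies at every point
$\omega(\lambda_h-\lambda_{h'})$.

\emph{Step 2: ranking the eigenvalues.}
Define the \emph{rank} of $\lambda_h$ by
\[
 \kappa_h=\sum_{h'=1}^d\sgn\re\bigl(\omega(\lambda_h-\lambda_{h'})\bigr)
 \in\{-d,\ldots,d\}.
\]
Distinct eigenvalues have distinct values of $\re(\omega\lambda)$, and the rank
increases strictly with that value. So $\kappa_h=\kappa_{h'}$ exactly when
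$\lambda_h=\lambda_{h'}$.

Put $W=\omega(M\otimes I-I\otimes M)$. Its eigenvalues are the numbers
$\omega(\lambda_h-\lambda_{h'})$. The matrix $P(W)+P(-W)$ is therefore
nonsingular, and since its entries are Gaussian integers, its determinant has
modulus at least $1$. By Cramer's rule and Lemma~\ref{lem:closure}, the matrix
$S(W)$ is an approximable function of $(x,a,1^q)$. So is its partial trace $R$,
defined by
\[
 R_{ij}=\sum_{h=1}^dS(W)_{(i,h),(j,h)} .
\]

Choose $\Phi$ so that $\Phi^{-1}M\Phi$ is upper triangular with diagonal
$\lambda_1,\ldots,\lambda_d$, and order index pairs lexicographically.
Conjugation by $\Phi\otimes\Phi$ makes $W$ upper triangular. It therefore makes
$S(W)$ upper triangular, with diagonal entries
$S(\omega(\lambda_h-\lambda_{h'}))$. The partial trace is linear and sends
$M_1\otimes M_2$ to $(\tr M_2)M_1$, so it carries conjugation by
$\Phi\otimes\Phi$ to conjugation by $\Phi$. Hence $\Phi^{-1}R\Phi$ is upper
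triangular with diagonal entries
\[
 \widetilde\kappa_h=\sum_{h'=1}^dS\bigl(\omega(\lambda_h-\lambda_{h'})\bigr),
 \qquad|\widetilde\kappa_h-\kappa_h|\leq d\,2^{-q}.
\]

For an integer $\kappa\in[-d,d]$, let
$L_\kappa(z)=\prod_{\kappa'\neq\kappa}(z-\kappa')/(\kappa-\kappa')$ be the
Lagrange polynomial on the nodes $-d,\ldots,d$. Triangularity gives
\[
 \tr L_\kappa(R)=\sum_hL_\kappa(\widetilde\kappa_h),\qquad
 \tr\bigl(ML_\kappa(R)\bigr)=\sum_h\lambda_hL_\kappa(\widetilde\kappa_h).
\]
On the disc $|z|\leq2d$ we have $|L_\kappa'|\leq2d(3d)^{2d}$. So these two
traces are within $2^{\poly(|x|)-q}$ of
\[
 m_\kappa=\#\{h:\kappa_h=\kappa\}
 \qquad\text{and}\qquad
 s_\kappa=\sum_{h:\,\kappa_h=\kappa}\lambda_h,
\]
respectively. By Lemma~\ref{lem:closure}(1), $m_\kappa$ and $s_\kappa$ are
approximable, and hence so is $z_\kappa=s_\kappa m_\kappa^\dagger$. If
$m_\kappa>0$, then $z_\kappa$ is the eigenvalue of rank $\kappa$ and $m_\kappa$
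is its multiplicity. Otherwise $z_\kappa=0$.

\emph{Step 3: sorting.}
The real and imaginary parts of $z_\kappa-z_{\kappa'}$ are separated,
by~\eqref{eq:four} applied to $z_\kappa$, $z_{\kappa'}$, and their complex
conjugates. So $z_{\kappa'}\prec z_\kappa$ is testable, and the integer
$o_\kappa=\sum_{\kappa'}m_{\kappa'}[z_{\kappa'}\prec z_\kappa]$ is
approximable. Therefore
\[
 \lambda_h=\sum_\kappa\,[\,o_\kappa<h\leq o_\kappa+m_\kappa\,]\,z_\kappa
\]
is an approximable function of $(x,a,h)$ on the domain of good $a$.

\emph{Step 4: removing the direction.}
Let $f_1,f_2,g$ be the $\GapL$ functions obtained in Step~3. They are defined
for every $a$, good or not. Put
$\xi_a=f_1(x,a,h,1^p)\,g(x,a,h,1^p)^\dagger$. This is an approximable function
of $(x,a,h,1^p)$ for all $a\in\{1,\ldots,T\}$. The differences
$\xi_a-\xi_{a'}$ are separated, being rationals with denominators bounded by
$2^{\poly(|x|+p)}$. Hence the position
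\[
 \pi_a=\sum_{a'}\,[\,\xi_{a'}<\xi_a\text{ or }(\xi_{a'}=\xi_a\text{ and }a'\leq a)\,]
\]
of $\xi_a$ in sorted order is approximable, and so is the median
$\sum_a[\pi_a=\lceil T/2\rceil]\,\xi_a$. More than half of the $\xi_a$ lie
within $2^{-p}$ of $\re\lambda_h$, so the median does too. By
Lemma~\ref{lem:closure}(1), $\re\lambda_h$ is an approximable function of
$(x,h)$. The same argument with $f_2$ handles the imaginary part.
\end{proof}

\subsection{Class sums}
In this subsection $X,Y,Z$ are integer matrices with entries in $\GapL$. We
name a torsion class by the position of any of its members in the list of
Theorem~\ref{thm:eigen}. A term may then have several names, which does no
harm.

\begin{lemma}[Torsion tests]\label{lem:torsion}
For eigenvalues $\lambda,\gamma$ of $X$, the predicates $\lambda=0$,
$\lambda=\gamma$, $|\lambda|>|\gamma|$, $\lambda\sim\gamma$, and
$\lambda\sim\overline\lambda$ are testable. The same holds for $Y$.
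\end{lemma}

\begin{proof}
The first three are zero or sign tests on $\lambda$, $\lambda-\gamma$, and
$\lambda\overline\lambda-\gamma\overline\gamma$, which are separated
by~\eqref{eq:four}. For the last two we use the order bound
from~\cite{dcosta}. A quotient of nonzero eigenvalues has degree at most $d^2$.
If it is a root of unity of order $q$, then
$\sqrt{q/2}\leq\varphi(q)\leq d^2$. So nonzero eigenvalues satisfy
$\lambda\sim\gamma$ exactly when $\lambda^q-\gamma^q=0$ for some
$1\leq q\leq2d^4$. These differences are again separated by~\eqref{eq:four}.
\end{proof}

\begin{lemma}[Grouped coefficient lemma]\label{lem:grouped}
The coefficients $g_\tau^{ij}$ are approximable and separated. If both classes
of $\tau$ are real, then $g_\tau^{ij}$ is real.
\end{lemma}

\begin{proof}
Let $\lambda_1,\ldots,\lambda_d$ be the eigenvalues of $X$, with multiplicity.
For an eigenvalue $\lambda$ we have
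\begin{equation}\label{eq:projector}
 E_\lambda=I-(I-Q_\lambda)^d,
 \qquad\text{where}\quad
 Q_\lambda=\prod_{h:\,\lambda_h\neq\lambda}\frac{X-\lambda_hI}{\lambda-\lambda_h}.
\end{equation}
Indeed, $Q_\lambda$ vanishes on every other generalised eigenspace, and
$I-Q_\lambda$ is nilpotent on the generalised $\lambda$-eigenspace.

We can write $Q_\lambda$ as the product over all $h$ of
$[\lambda_h=\lambda]I+(\lambda-\lambda_h)^\dagger(X-\lambda_hI)$. So $E_\lambda$
is approximable. The sum~\eqref{eq:U} is a sum over all $h$, weighted by the
testable condition that $\lambda_h\in\Lambda$ and
$\lambda_h\neq\lambda_{h'}$ for all $h'<h$. Thus $U^X_{\Lambda,r}$ is
approximable. The same holds for $U^Y_{\Gamma,s}$, and hence for $G_\tau$. In
particular, all the $g_\tau^{ij}$ are bounded by $2^{\poly}$.

For separation we adapt the Galois argument of~\cite{dcosta}. An automorphism
$\psi$ of $\overline\Q$ permutes the eigenvalues of $X$ and those of $Y$,
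preserving multiplicities and torsion classes. By~\eqref{eq:U}
and~\eqref{eq:projector},
\[
 \psi(G_{\Lambda,r,\Gamma,s})=G_{\psi(\Lambda),r,\psi(\Gamma),s}.
\]
So $g_\tau^{ij}$ has at most $d^2$ conjugates, each of which is a grouped
coefficient and so is bounded by $2^{\poly}$. Taking $\psi$ to be complex
conjugation proves the claim about real classes.

It remains to bound the denominator. Put
\[
 \delta_X=\prod_{h:\,\lambda_h\neq0}\lambda_h
 \prod_{(h,h'):\,\lambda_h\neq\lambda_{h'}}(\lambda_h-\lambda_{h'}).
\]
This is a nonzero algebraic integer fixed by every $\psi$. It is therefore an
integer, and it is bounded by $2^{\poly}$. For $\lambda\neq0$, the number
$\delta_X/\lambda$ and the entries of $\delta_XQ_\lambda$ are algebraic
integers. Hence so are the entries of $\delta_X^dE_\lambda$ and of
$\delta_X^{2d}U^X_{\Lambda,r}$. Define $\delta_Y$ in the same way, and apply
Lemma~\ref{lem:separation} with $\Delta=(\delta_X\delta_Y)^{2d}$ and $e=d^2$.
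\end{proof}

\begin{proposition}[Testing a triple]\label{prop:test}
The predicates ``$(X,Y,Z)$ passes'' and ``every entry has an active term'' are
testable.
\end{proposition}

\begin{proof}
Activity is testable by Lemma~\ref{lem:grouped}. Comparison of weights and
reality of classes are testable by Lemma~\ref{lem:torsion}. The function
$[\Lambda,\Gamma\text{ real}]\,g_\tau^{ij}$ is approximable, real, and
separated, so its positivity is testable. Each of the two predicates is a
fixed formula in these tests, with quantifiers over entries and terms. Apply
Lemma~\ref{lem:closure}(4).
\end{proof}

\section{The algorithm}\label{sec:algorithm}

The input is a list of rational $d\times d$ matrices $A_1,\ldots,A_m$.
\begin{enumerate}
\item Multiply each $A_t$ by the product of its denominators, taken positive.
This changes no sign in any product. By (G1) and (G3), the resulting integer
matrices and their product $\Pi$ have entries in $\GapL$.
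\item Check that the matrices commute. This is a conjunction of equalities
between $\GapL$ functions, and so is testable.
\item Accept exactly when $(A_t,\Pi,A_t)$ passes for every $t$.
\end{enumerate}
The procedure is correct by Theorem~\ref{thm:criterion}. Acceptance is testable
by Proposition~\ref{prop:test}, so the problem is in $\PL$ by
Lemma~\ref{lem:closure}(5). This proves the upper bound in
Theorem~\ref{thm:main}. The modulus $D$ occurs only in the proof of
correctness.

\begin{corollary}[Three variants]\label{cor:variants}
For rational matrices, each of the following problems is $\PL$-complete.
\begin{enumerate}
\item Is a commuting family eventually positive?
\item Does a matrix $A$ satisfy $A^n\geq0$ for some $n\geq1$?
\item Does a commuting family satisfy $A^{\bn}\geq0$ for all but finitely many
$\bn\in\N^m$?
\end{enumerate}
\end{corollary}

\begin{proof}
Hardness is shown in Proposition~\ref{prop:hard} below. For membership it
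suffices, after Steps 1 and 2, to express each property by the predicates of
Proposition~\ref{prop:test}. For (1) this is Theorem~\ref{thm:criterion}.

Property (2) holds exactly when $(A,I,I)$ passes. If $A^n\geq0$, apply
Proposition~\ref{prop:triple}(2) with an admissible $D$ divisible by $n$. The
converse is Proposition~\ref{prop:triple}(1).

Property (3) holds exactly when $(A_t,I,A_u)$ passes for all $t,u$. Necessity is
Proposition~\ref{prop:triple}(2). Conversely, suppose that all these triples
pass, and take $D$ admissible for every $A_t$. Then $A_t^{Dk}A_u\geq0$ for
large $k$. For $u=t$, Lemma~\ref{lem:progression} applied to $A_t$ alone shows
that $A_t$ is eventually nonnegative. Choose $K\geq1$ such that
$A_t^{DK}A_u\geq0$ and $A_t^n\geq0$ for all $t,u$ and all $n\geq K$.

All but finitely many $\bn$ have a coordinate $n_t\geq mDK^2+K$. For such an
$\bn$ and each $u\neq t$, take the factor $A_u^{n_u}$ if $n_u\geq K$, and the
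factor $(A_t^{DK}A_u)^{n_u}$ otherwise. What remains of $A^{\bn}$ is a power of
$A_t$ with exponent at least $K$. All these factors are nonnegative.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The next proposition completes the proofs of Theorem~\ref{thm:main} and
Corollary~\ref{cor:variants}.

\begin{proposition}[Hardness for one matrix]\label{prop:hard}
Eventual nonnegativity and the existence of a nonnegative power are $\PL$-hard
for upper triangular matrices with entries in $\{-1,0,1\}$. Eventual positivity
of one rational matrix is $\PL$-hard.
\end{proposition}

\begin{proof}
By (G1) and (G2), a language in $\PL$ has the form $\{x:f(x)\geq0\}$ with
$f\in\GapL$. Take the time-stamped configuration graph of a machine for $f$.
Join its accepting configurations to a new vertex $v_+$ and its rejecting
configurations to a new vertex $v_-$. In logspace we obtain a graph on
$\{1,\ldots,d-1\}$ whose edges increase the vertex number and in which
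$f(x)=y_{v_+}-y_{v_-}$. Here $y_v$ is the number of paths from $1$ to $v$, and
$y_1=1$.

Let $A$ be the $d\times d$ adjacency matrix of this graph with one extra vertex
$d$, and then set
\[
 A_{11}=1,\qquad A_{v_+,d}=1,\qquad A_{v_-,d}=-1 .
\]
A walk of length $n\geq d$ must start at $1$, stay there for some time, and
then follow a path. So $A^n=e_1y^\top$ for all $n\geq d$, where $y_d=f(x)$.
Thus $A$ is eventually nonnegative exactly when $f(x)\geq0$. If some positive
power of $A$ is nonnegative, then so are arbitrarily large powers, and again
$f(x)\geq0$.

For positivity, put $u=(0,1,\ldots,1)^\top$, $\varepsilon=2^{-2d-1}$, and
\[
 V=(I+\tfrac12e_1u^\top)(I-\varepsilon ue_1^\top),
 \qquad\text{so that}\quad
 V^{-1}=(I+\varepsilon ue_1^\top)(I-\tfrac12e_1u^\top).
\]
The matrix $V^{-1}AV$ is computable in logspace. With $y'=y+\frac12u$, we have
\[
 (V^{-1}AV)^n=(e_1+\varepsilon u)\bigl(y'-\varepsilon(u^\top y')e_1\bigr)^\top
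 \qquad(n\geq d).
\]
The first vector is positive. Since $|y_v|\leq2^d$ for all $v$, we have
$\varepsilon|u^\top y'|<1$, so the second vector has a positive first
coordinate. Its other coordinates are the numbers $y_v+\frac12$. These are all
positive exactly when the integer $f(x)$ is nonnegative.
\end{proof}

The definition of an eventually nonnegative family extends to matrices that
need not commute: we ask that, for some $N$, every product containing each
generator at least $N$ times be nonnegative.

\begin{proposition}[Commutativity is necessary]\label{prop:undecidable}
For arbitrary finite families of rational matrices, this property is
undecidable.
\end{proposition}

\begin{proof}
As in the undecidability proof of~\cite{dow}, we start from probabilistic
automata. The data are rational stochastic matrices $P_1,\ldots,P_m$, a
rational probability vector $u$, a $0/1$ vector $v$, and a rational $\theta$.
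It is undecidable whether $u^\top P_wv>\theta$ for some word $w$, where $P_w$
is the product along $w$~\cite{paz}. Define
\[
 \widehat P_t=\begin{pmatrix}1&0&0\\0&P_t&0\\ \theta&-u^\top P_t&0\end{pmatrix},
 \qquad
 z=\begin{pmatrix}1\\v\\ \theta-u^\top v\end{pmatrix},
 \qquad Z=ze_1^\top .
\]
By induction on $w$, the vector $\widehat P_wz$ has blocks $1$, $P_wv$, and
$\theta-u^\top P_wv$. Also $e_1^\top\widehat P_t=e_1^\top Z=e_1^\top$. So a
product containing $Z$ equals $\widehat P_wze_1^\top$, where $w$ is the word
preceding the first $Z$. For every $N$, every word $w$ arises in this way from
a product containing each generator at least $N$ times. The family
$\widehat P_1,\ldots,\widehat P_m,Z$ therefore has the property exactly when
$u^\top P_wv\leq\theta$ for all $w$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Eventual nonnegativity is $\PL$-complete for one matrix, and it is no harder
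for any number of commuting matrices. Three questions remain.

The first concerns \emph{thresholds}. For one matrix, a valid $N$ with
polynomially many bits can be certified~\cite{dcosta}. We prove no such bound
for families. Does one hold?

The second concerns \emph{long products}. Proposition~\ref{prop:undecidable}
uses the requirement that each generator occur. Is it decidable, for
noncommuting matrices, whether all sufficiently long products are nonnegative?
The commuting case is Corollary~\ref{cor:variants}(3).

The third is the question of~\cite{dcosta} about \emph{prescribed entries}.
Lemma~\ref{lem:rigidity} needs the whole matrix $M$ to be nonnegative, so our
method does not address the case where only some entries are constrained.

\appendix

\section{Deferred proofs}\label{app:proofs}

\subsection{Lemma~\ref{lem:newman} (Sign approximation)}

\begin{proof}
At $z=0$ the denominator is $2P(0)\geq2$ and the numerator vanishes. Since the
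denominator is even and $S=S_{b,c,p}$ is odd, we may now assume $\re z>0$. Then
$|P(z)|\geq1$, and $|2^j-z|<|2^j+z|$ for every $j$. Choose
$j\in\{0,\ldots,b\}$ with $2^j\leq|z|<2^{j+1}$. For this $j$,
\[
 \frac{|2^j-z|^2}{|2^j+z|^2}
 =1-\frac{2^{j+2}\re z}{|2^j+z|^2}
 \leq1-\frac{2^{j+2}|z|/c}{4|z|^2}
 \leq1-\frac1{2c}.
\]
Hence $\theta=P(-z)/P(z)$ satisfies
$|\theta|\leq(1-\frac1{2c})^{2c(p+2)}\leq2^{-p-2}$. It follows that
$|P(z)+P(-z)|=|P(z)|\,|1+\theta|\geq\frac34$, and that
$|S(z)-1|=|2\theta/(1+\theta)|\leq2^{-p}$.
\end{proof}

\subsection{Lemma~\ref{lem:closure} (Closure properties)}

\begin{proof}
(1) For the bound, take $p=0$ and use $|g|\geq1$ and (G1). For the second
claim, use the approximant of $\beta(x,1^{p+1})$ at precision $p+1$.

(2) Conjugation negates $f_2$. Consider a product of $T$ matrices of dimension
at most $n$, with entries bounded by $H$. Here $T,n\leq\poly$ and
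$H\leq2^{\poly}$. Perturbing all entries by at most $\varepsilon\leq1$ changes
each entry of the product by at most
$T(n(H+1))^T\varepsilon\leq2^{\poly}\varepsilon$. So it suffices to multiply
the approximants of precision $p+\poly$ exactly.

Put each approximating matrix over the product of its denominators. By (G1),
that product is in $\GapL$, and so are the real and imaginary parts of the
numerators. Replace each numerator $u+\iu v$ by the block
$\begin{psmallmatrix}u&-v\\v&u\end{psmallmatrix}$ and apply (G3). This proves
closure under matrix products. A sum of scalars is a row times a column,
matrices are added entrywise, and determinants follow from (G4).

(3) Choose a polynomial $b\geq1$ such that $2^{-b}\leq|\alpha|\leq2^b$ whenever
$\alpha\neq0$. Suppose first that $\alpha$ never vanishes. Its approximant at
precision $p+2b+1$ has modulus at least $2^{-b-1}$. The reciprocal of that
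approximant, $g(f_1-\iu f_2)/(f_1^2+f_2^2)$, is within $2^{-p}$ of $1/\alpha$.
So $1/\alpha$ is approximable in this case.

Next let $\alpha$ be real, possibly zero, and put $z=2^{b+1}\alpha-1$. Then
$1\leq|z|\leq2^{2b+2}$, and $z>0$ exactly when $\alpha>0$. By
Lemma~\ref{lem:newman}, the number $\frac12(1+S_{2b+2,1,p}(z))$ is within
$2^{-p}$ of $[\alpha>0]$, and the denominator of $S_{2b+2,1,p}(z)$ has modulus
at least $\frac12$. This number is therefore an approximable function of
$(x,1^p)$, by (2) and the case just treated. Now (1) shows that $[\alpha>0]$ is
approximable.

For general $\alpha$, use $[\alpha\neq0]=[\alpha\overline\alpha>0]$ and
$\alpha^\dagger=[\alpha\neq0]/(\alpha+[\alpha=0])$.

(4) Negation is subtraction from $1$, and a conjunction is a product.

(5) A $\GapL$ function is approximable and separated, so (G2) and (3) give one
direction. Conversely, suppose membership is testable and take $p=2$. Then $x$
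is in the language exactly when $f_1/g>\frac12$, that is, when the $\GapL$
function $(2f_1-g)g$ is positive.
\end{proof}

\section{Two worked examples}\label{app:examples}

In both examples $E$ is the $3\times3$ matrix with all entries $\frac13$, and
$A_2=\frac12(I+E)$. Thus $A_2^b=E+2^{-b}(I-E)$.

\subsection{An eventually positive pair containing a rotation}
Let
\[
 A_1=\frac17\begin{pmatrix}6&3&-2\\-2&6&3\\3&-2&6\end{pmatrix}.
\]
This matrix is orthogonal and satisfies $A_1E=EA_1=E$. It has infinite order,
because its trace is rational but not an integer. A nonnegative orthogonal
matrix is a permutation matrix, so no positive power of $A_1$ is nonnegative.
However,
\[
 A_1^aA_2^b=E+2^{-b}A_1^a(I-E)>0\qquad(a\geq0,\ b\geq2),
\]
since the entries of $A_1^a(I-E)$ have modulus at most $1$.

In the triple $(A_1,\Pi,A_1)$, the three torsion classes of $A_1$ all have
modulus $1$. The third component of the weight breaks the tie. The two
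non-real classes are active only together with classes of $\Pi$ of modulus
$\frac12$. The dominant term is therefore $(\{1\},0,\{1\},0)$, with
$G_\tau=E>0$.

\subsection{A pair that fails although every interior ray succeeds}
Let $A_1=I+H$, where $H=(1,-1,0)^\top(1,1,-2)$. Then $H^2=HE=EH=0$, and
\[
 A_1^aA_2^b=E+2^{-b}(I-E+aH).
\]
For $a,b\geq1$ the powers of this matrix tend to $E$, so it is eventually
positive. But for any fixed $b$ it has negative entries once $a$ is large. The
pair is therefore not eventually nonnegative.

The criterion detects this in the triple $(A_1,\Pi,A_1)$. The only term with
$r=1$ and $G_\tau\neq0$ is $(\{1\},1,\{\frac12\},0)$, for which $G_\tau=H$. It
is dominant wherever $H$ is nonzero, including at the entry $H_{13}=-2$.

\end{document}
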